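\documentclass[a4paper,12pt]{article}
\usepackage{enumerate,amsmath,amsfonts,amssymb,amsthm}
\usepackage[height=22.5cm,width=15cm]{geometry}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\renewcommand{\qedsymbol}{$\blacksquare$}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\textbf{On the finiteness theorem for certain non-isolated hypersurface singularities.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract.}

We give a short proof of Barlet's theorem that the top Brieskorn module of a
function which is locally trivial along its punctured singular curve is a regular
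pre-(a,b)-module. Finite generation over $\C\{f\}$ is obtained by removing one
variable at a time, using Weierstrass preparation and a geometric series. The
axioms of a pre-(a,b)-module then follow by elementary arguments. Resolution of
singularities is needed only for regularity.

\bigskip

\noindent{\bf Key words.} Non-isolated singularity, Brieskorn module,
(a,b)-module, Gauss--Manin connection.

\bigskip

\noindent{\bf Classification.} 32 S 25, 32 S 40.

\section{Introduction}

Our purpose is to prove, with few tools, the finiteness theorem of D.~Barlet
[B.05, Th.~3.1.1], which carries Brieskorn's theory [Br.70] over to a class of
functions $f$ whose singular locus is a curve. It is restated below as
Theorem~\ref{main}. Write $E$ for the Brieskorn module of $f$ in top degree. The
proof consists of three statements.
\begin{enumerate}[1)]
\item If $E$ is finite over $\C\{f\}$, it is a pre-(a,b)-module
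(Proposition~\ref{axioms}).
\item In that case it is also regular (Proposition~\ref{regular}).
\item Under Barlet's hypothesis $(HI)$, $E$ is finite over $\C\{f\}$
(Proposition~\ref{descent}).
\end{enumerate}
The main point is 3). The module $E$ is the quotient of the local ring $\cO$ by
the divergences of the vector fields that kill $f$. By Weierstrass, $\cO$ is
finite over $\C\{f,z_1,\dots,z_n\}$ in general coordinates. We divide out the
divergences in $n$ stages. At each stage a single vector field acts as an
\emph{ordinary} differential operator in one variable $z_k$, and its cokernel is
finite over the power series in the remaining variables.

\smallskip

We know of two earlier proofs. The one in [B.05] uses a different tool for each of
the main axioms: Kashiwara's constructibility theorem for holonomic
$\mathcal D$-modules for the cokernel of $b$, a computation in local cohomology for
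its kernel, Grothendieck's comparison theorem (or resolution) to bound the torsion,
and Malgrange's positivity theorem [M.74a] for separation. It gives no separate
argument for regularity. The second proof is contained in the work of Barlet and
M.~Saito [B.S.07, Th.~1 and Th.~3.3], which builds on van Straten [vS.87]. There,
statement 3) comes from the Kiehl--Verdier theorem applied to a Milnor
representative, and the properties of $b$ come from the regular holonomic
Gauss--Manin system and its $V$-filtration. See also [Ga.06] and [Sa.15] for
general coherence theorems of this kind.

So the statements are known, and our contribution is the way they are proved. For
1) and 3) we use no $\mathcal D$-modules, sheaf cohomology, nuclear operators,
Milnor fibration or period integrals. For 2) we use the theorems of Hironaka and
Grauert, in the classical manner. No result of [B.05] or [B.S.07] is assumed.

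\smallskip

Several ingredients have precedents. Lemma~\ref{ode} is a version with parameters
of the finiteness part of Malgrange's index theorem [M.74b], and rests on the same
perturbation idea. Taking cokernels one variable at a time is van den Essen's
method for holonomic modules over formal power series [E.85]. Our last stage
resembles Barlet's description of the formal Brieskorn module as the cokernel of a
connection in an auxiliary variable [B.07]. Finally, Malgrange [M.74a] already drew
algebraic consequences from finiteness and the connection for isolated
singularities.

\section{Pre-(a,b)-modules.}

\subsection{Generalities.}

We recall the definitions of [B.05]. For a complex vector space $E$ with two
endomorphisms $a$ and $b$, put
\[
T=\bigcup_m\Ker a^m,\qquad B(E)=\bigcup_m\Ker b^m,\qquad
A(E)=\{x\in E:\ \C[b]x\subset T\}.
\]
Thus $A(E)$ is the largest $b$-stable subspace of $T$.

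\begin{defn}
The space $E$ is a {\bf pre-(a,b)-module} if
\begin{enumerate}[i)]
\item $ab-ba=b^2$;
\item $b-\lambda$ is bijective for every $\lambda\in\C^*$;
\item some power of $a$ kills $A(E)$;
\item $B(E)\subset A(E)$;
\item $\bigcap_m b^mE\subset A(E)$;
\item $\Ker b$ and $E/bE$ are finite-dimensional.
\end{enumerate}
It is {\bf regular} if moreover $a^kE\subset\sum_{j=0}^{k-1}b^{k-j}a^jE$ for some
$k\ge1$.
\end{defn}

\noindent Throughout, a \emph{finite} module is a finitely generated one.

\subsection{The case of a holomorphic function.}

Let $f:(\C^{n+1},0)\to(\C,0)$ be a non-constant germ, with $n\ge1$. Let $\cO$ and
$\Omega^p$ be the spaces of germs at $0$ of holomorphic functions and $p$-forms.
Put
\[
K^p=\Ker(df\wedge:\Omega^p\to\Omega^{p+1}),\qquad E=\Omega^{n+1}/dK^n .
\]
Since $d$ is $\C\{f\}$-linear on $K^\bullet$, the space $E$ is a $\C\{a\}$-module,
where $a$ is multiplication by $f$. Every form of top degree is exact, and we set
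\[
b[d\xi]=[df\wedge\xi].
\]
This is well defined. Indeed, if $d\xi\in dK^n$, then $\xi\in K^n+d\zeta$ for some
$\zeta$, and so $df\wedge\xi=-d(df\wedge\zeta)\in dK^n$. We shall also use
\[
G=E[a^{-1}]=\Omega^{n+1}[1/f]\big/d\big(K^n[1/f]\big).
\]
A bar denotes the image under the map $E\to G$, whose kernel is $T$.

The next lemma collects classical computations (compare [Br.70] and
[B.05, Prop.~2.3.1]).

\begin{lemma}\label{basic}
The following hold for any such $f$.
\begin{enumerate}[1)]
\item For $\varphi\in\C\{a\}$ we have
\begin{equation}\label{comm}
\varphi\, b=b\,(\varphi+\varphi' b).
\end{equation}
\item For $\lambda\neq0$ the map $b-\lambda$ is bijective.
\item $a^NE\subset bE$ for all large $N$.
\item The formula $\partial[df\wedge\xi]=[d\xi]$, for $\xi\in\Omega^n[1/f]$,
defines a $\C$-linear map $\partial:G\to G$. It satisfies
$\partial\varphi=\varphi\partial+\varphi'$, and $\partial\,\overline{bx}=\bar x$
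for $x\in E$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) We have $(\varphi+\varphi'b)[d\xi]=[d(\varphi(f)\xi)]$. Apply $b$.

2) We have $(b-\lambda)[d\xi]=[d_\lambda\xi]$, where
\[
d_\lambda\xi=df\wedge\xi-\lambda\, d\xi=-\lambda e^{f/\lambda}d(e^{-f/\lambda}\xi).
\]
By the Poincar\'e lemma, $(\Omega^\bullet,d_\lambda)$ is exact in positive degrees.
This gives surjectivity. If $d_\lambda\xi=d\eta$ with $\eta\in K^n$, then
$d_\lambda(\xi+\eta/\lambda)=0$. Hence $\xi+\eta/\lambda=d_\lambda\zeta$ for some
$\zeta$, and $d\xi=d(df\wedge\zeta-\eta/\lambda)\in dK^n$.

3) The germ $f$ vanishes on its critical locus. By the Nullstellensatz there is a
vector field $W$ with $Wf=f^N$. Then $f^N\omega=df\wedge\iota_W\omega$ for
$\omega\in\Omega^{n+1}$.

4) The homotopy $f^{-N}\iota_W$ shows that $(\Omega^\bullet[1/f],df\wedge)$ is
exact. So every element of $G$ has the form $[df\wedge\xi]$. If this class is zero,
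then $df\wedge\xi=d(df\wedge\zeta)$ for some $\zeta\in\Omega^{n-1}[1/f]$. Hence
$\xi+d\zeta\in K^n[1/f]$ and $[d\xi]=0$. Thus $\partial$ is well defined, and the
two identities follow from its formula.
\end{proof}

\begin{prop}\label{axioms}
If $E$ is finite over $\C\{a\}$, it is a pre-(a,b)-module.
\end{prop}

\begin{proof}
Lemma~\ref{basic} gives i) and ii). By finiteness, $T$ and all the quotients
$E/a^NE$ are finite-dimensional, and a power of $a$ kills $T$. This gives iii). The
identity $\partial\,\overline{bx}=\bar x$ shows that
\begin{equation}\label{tors}
bx\in T\ \Longrightarrow\ x\in T.
\end{equation}
So the $b$-stable space $B(E)$ lies in $T$, which is iv). Condition vi) follows from
$\Ker b\subset T$ and $a^NE\subset bE$.

For v), put $F=\bigcap_m b^mE$. It is $b$-stable, so we must show that $\bar F=0$.
By \eqref{comm} and induction, each $b^mE$ is a $\C\{a\}$-submodule, and hence so
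is $F$. For $x\in F$, the sets $b^{-1}(x)\cap b^mE$ form a decreasing sequence of
non-empty affine spaces of finite dimension. They have a common point, so $F=bF$.
By \eqref{tors} we then have $F\cap T\subset b(F\cap T)$. Comparing dimensions, we
see that $F\cap T$ is $b$-stable.

Since $F=bF$, the finite free $\C\{a\}$-module $\bar F$ is stable under $\partial$.
In a basis, $\partial\bar x=0$ is therefore a linear differential system with
holomorphic coefficients. If $\bar F\ne0$, Cauchy's theorem gives a solution
$\bar x\neq0$ with $x\in F$. Write $x=by$ with $y\in F$. Then
$\bar y=\partial\bar x=0$, so $y\in F\cap T$. Hence $x=by\in T$, a contradiction.
\end{proof}

\subsection{Regularity.}

Let $X$ be a small ball about $0$, and put $Y=f^{-1}(0)$. In this subsection only,
we use the following two theorems.
\begin{itemize}
\item (Hironaka [H.64].) There are a manifold $\tilde X$ and a proper holomorphic
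map $\pi:\tilde X\to X$, biholomorphic over $X\setminus Y$, such that
$\tilde f=f\circ\pi$ is a monomial in suitable coordinates near each point of
$\tilde Y=\pi^{-1}(Y)$.
\item (Grauert, see [G.R.84].) The higher direct images of a coherent sheaf under a
proper holomorphic map are coherent.
\end{itemize}
The next lemma is the regularity of the Gauss--Manin connection. We include the
usual proof by logarithmic forms; compare [D.70], [St.76], and the proof of
[B.S.07, Th.~2.3], where the comparison with $E$ is credited to Hamm.

\begin{lemma}\label{lattice}
There are an integer $c\ge0$ and a $\C\{a\}$-submodule $\Lambda\subset G$, stable
under $\partial a$, such that $\bar E\subset\Lambda\subset a^{-c}\bar E$.
\end{lemma}

\begin{proof}
We work with sheaves restricted to the compact set $Z=\pi^{-1}(0)$. Let
$\cL^\bullet=\Omega^\bullet_{\tilde X}(\log\tilde Y)$, and let
$\cK^\bullet\subset\cL^\bullet$ be the kernel of the exterior product with
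$d\tilde f/\tilde f$. This closed form is locally part of a basis of $\cL^1$, so the
product gives an exact sequence of complexes
\begin{equation}\label{log}
0\to(\cK^\bullet,d)\to(\cL^\bullet,d)\to(\cK^{\bullet+1},-d)\to0 .
\end{equation}
Its connecting map is a $\C$-linear endomorphism of the $\C\{a\}$-module
$H=\mathbb H^{n+1}(Z,\cK^\bullet)$.

Consider the groups $H^q(Z,\cK^p)$ and $H^q(Z,\cL^p)$ for $q>0$, and the kernels and
cokernels of the pull-back maps $K^p\to H^0(Z,\cK^p)$ and
$\Omega^p\to H^0(Z,\cL^p)$. By Grauert's theorem, all of them are stalks at $0$ of
coherent sheaves supported in $Y$. So a power of $f$ kills them all. We use this
twice.

First, invert $\tilde f$ in \eqref{log}. Cohomology on $Z$ commutes with direct
limits. Hence the sheaves become acyclic, and their sections form the sequence
\[
0\to K^\bullet[1/f]\to\Omega^\bullet[1/f]\to K^{\bullet+1}[1/f]\to0 .
\]
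Its connecting map on $H^{n+1}(K^\bullet[1/f])=G$ sends $[f^{-1}df\wedge\xi]$ to
$[d\xi]$, so it is $\partial a$. By naturality, the image $\Lambda$ of $H\to G$ is
stable under $\partial a$. It contains $\bar E$, since $E\to G$ factors through
$\pi^*:E\to H$.

Second, by the spectral sequence
$H^q(Z,\cK^p)\Rightarrow\mathbb H^{p+q}(Z,\cK^\bullet)$, the module $H/\pi^*E$ has a
finite filtration whose graded pieces are subquotients of
$H^0(Z,\cK^{n+1})/\pi^*\Omega^{n+1}$ and of the $H^q(Z,\cK^{n+1-q})$ with $q>0$. So
$a^cH\subset\pi^*E$ for some $c$.
\end{proof}

\begin{prop}\label{regular}
If $E$ is finite over $\C\{a\}$, it is regular.
\end{prop}

\begin{proof}
Choose $N$ with $a^NT=0$ and $a^NE\subset bE$. Then $a^NE$ embeds in $G$. Put
$l=c+2N$. The module $a^l\Lambda$ is stable under $\partial a$ and lies between
$a^l\bar E$ and $a^{2N}\bar E$. It is therefore the isomorphic image of a module $M$
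with $a^lE\subset M\subset a^{2N}E$. Let $s:M\to M$ correspond to $\partial a$.

For $x\in M$, formula \eqref{comm} gives $ax\in a^{N+1}bE\subset ba^NE$. Write
$ax=by$ with $y\in a^NE$. Then $\bar y=\partial a\bar x$, so $y=sx$. Thus $a=bs$ on
$M$. Since $ab^j=b^j(a+jb)$, induction gives
\[
a^j=b^js_j\ \text{ on }M,\qquad\text{where } s_0=1,\quad s_j=s(s+1)\cdots(s+j-1).
\]
The subspaces $\sum_{j<k}s_ja^lE$ of $E$ increase with $k\geq1$ and contain $a^lE$,
which has finite codimension. Hence $s_ka^lE\subset\sum_{j<k}s_ja^lE$ for some
$k\ge1$. Applying $b^k$, we get
\[
a^{k+l}E\subset\sum_{j=0}^{k-1}b^{k-j}a^{j+l}E .
\]
This implies the regularity condition with exponent $k+l$.
\end{proof}

\section{The finiteness theorem.}

\subsection{The hypothesis $(HI)$.}

Let $S\subset Y$ be the critical locus of $f$ in the small ball $X$. The hypothesis
$(HI)$ of [B.05] has two parts.
\begin{enumerate}[a)]
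\item $S$ is a curve whose branches pass through $0$ and are smooth elsewhere.
\item At every $p\in S\setminus\{0\}$ there is a germ of holomorphic vector field
$V_p$ with $V_pf=0$ and $V_p(p)\ne0$.
\end{enumerate}
Condition a) forces $n\ge1$. Shrinking $X$, we may assume that $S\setminus\{0\}$ is
a manifold. The function $f$ need not be reduced.

\begin{thm}[Barlet]\label{main}
If $f$ satisfies $(HI)$, then $E=\Omega^{n+1}/dK^n$, with the operators $a$ and $b$,
is a regular pre-(a,b)-module.
\end{thm}

By Propositions~\ref{axioms} and~\ref{regular}, it remains to show that $E$ is
finite over $\C\{a\}$.

\subsection{The cokernel of an ordinary differential operator.}

Here $t$ is one variable and $u$ is a finite list of parameters.

\begin{lemma}\label{ode}
Let $\delta\in\C\{u,t\}$ satisfy $\delta(0,t)=t^m$ with $m\geq0$. Let $M$ be a finite
$\C\{u,t\}$-module, and let $D:M\to M$ be an additive map such that
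\[
D(\varphi x)=\varphi\,Dx+\delta\,\frac{\partial\varphi}{\partial t}\,x
\qquad(\varphi\in\C\{u,t\},\ x\in M).
\]
Then $M/DM$ is finite over $\C\{u\}$.
\end{lemma}

\begin{proof}
Choosing generators of $M$ and lifting $D$, we may assume that $M=\C\{u,t\}^q$ and
$D=\delta\partial_t+\Gamma$, where $\Gamma$ is a matrix over $\C\{u,t\}$. Consider
the submultiplicative norms
\[
\Big\|\sum g_{\alpha j}u^\alpha t^j\Big\|_{\varepsilon,r}
=\sum|g_{\alpha j}|\,\varepsilon^{|\alpha|}r^j ,
\]
extended to vectors and matrices by summing over the entries. Let
$\cB_{\varepsilon,r}\subset M$ be the Banach space of vectors of finite norm. It
grows when $\varepsilon$ or $r$ decreases. Fix $\rho>0$ such that
$\|\delta\|_{\rho,\rho}$ and $\|\Gamma\|_{\rho,\rho}$ are finite.

\smallskip

\noindent\emph{Claim. For each $r\in(0,\rho]$ there is an integer $\nu(r)$ such that
every element of $\bigcup_{\varepsilon>0}\cB_{\varepsilon,r}$ is congruent modulo
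$DM$ to an element of $\C\{u\}[t]^q$ of degree less than $\nu(r)$.}

\smallskip

For $\nu\ge m$, let $P$ be the truncation to degree less than $\nu$ in $t$. Define a
$\C\{u\}$-linear operator $Q$, term by term, by
\[
Qt^j=0\quad(j<\nu),\qquad Qt^j=\frac{t^{j-m+1}}{j-m+1}\quad(j\ge\nu).
\]
Then $P+t^m\partial_tQ=1$, and so
\[
P+DQ=1+\Gamma Q+(\delta-t^m)\,\partial_tQ .
\]
On $\cB_{\varepsilon,r}$ we have $\|Q\|\le r^{1-m}/(\nu-m+1)$ and
$\|\partial_tQ\|\le r^{-m}$. Choose $\nu=\nu(r)$ such that $\|\Gamma Q\|\le1/2$ for
all $\varepsilon\le\rho$. For all small $\varepsilon$ we also have
$\|\delta-t^m\|_{\varepsilon,r}<r^m/2$. The geometric series then inverts $P+DQ$ on
$\cB_{\varepsilon,r}$. So every element of this space has the form $Ph+DQh$, which
proves the claim.

Now apply the claim twice. Any element of $M$ lies in some $\cB_{\varepsilon,r}$, so
it is congruent to a polynomial in $t$. This polynomial lies in some
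$\cB_{\varepsilon',\rho}$, so it is congruent to a polynomial of degree less than the
fixed integer $\nu(\rho)$.
\end{proof}

\subsection{The modules $\Theta_k$.}

Given linear coordinates $z_1,\dots,z_{n+1}$ and $0\le k\le n$, let $\Theta_k$ be the
$\cO$-module of germs at $0$ of vector fields $V$ with
\[
Vf=Vz_1=\dots=Vz_k=0 .
\]
The power series ring $R_k=\C\{a,z_1,\dots,z_k\}$ acts on $\cO$ by $a\mapsto f$. Put
$L_k=\{z_1=\dots=z_k=0\}$. We use the Weierstrass finiteness theorem in the
following form (see [G.R.84]).
\begin{itemize}
\item[(W)] If the zero set of an ideal $I\subset\cO$ meets $Y\cap L_k$ at most at the
origin (as a germ), then $\cO/I$ is finite over $R_k$.
\end{itemize}

\begin{lemma}\label{fields}
Assume $(HI)$. In general linear coordinates, $\cO$ is finite over $R_n$, and for
each $k\in\{1,\dots,n\}$ there are $V\in\Theta_{k-1}$, $\delta\in R_k$ and $m\ge0$
with
\[
Vz_k=\delta(f,z_1,\dots,z_k),\qquad \delta(0,\dots,0,z_k)=z_k^m .
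\]
\end{lemma}

\begin{proof}
The set $Y\setminus\{0\}$ is the union of the manifolds $Y\setminus S$ and
$S\setminus\{0\}$, which we call strata. Each stratum $\Sigma$ has the following
property.
\begin{itemize}
\item[$(*)$] For $p\in\Sigma$, every vector of $T_p\Sigma$ is the value of a germ at
$p$ of vector field killing $f$.
\end{itemize}
On $Y\setminus S$ this holds because $f$ is a local coordinate. On
$S\setminus\{0\}$, the flow of $V_p$ preserves $f$, hence also $S$, so $V_p(p)$ spans
$T_pS$.

Since $0\notin\Sigma$, the evaluation map
$\operatorname{Hom}(\C^{n+1},\C^k)\times\Sigma\to\C^k$ is a submersion. By Sard's
theorem, for almost all coordinates every $L_k$ is transverse to both strata. We may
also require that $f$ does not vanish identically on the line $L_n$. Then $\cO$ is
finite over $R_n$ by (W).

Fix $k$ and consider the ideal $I=\{Vz_k:V\in\Theta_{k-1}\}$. We show that its zero
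set meets $Y\cap L_{k-1}$ at most at $0$. Otherwise the intersection contains an
irreducible curve germ $C$, and $C\setminus\{0\}$ lies in one stratum $\Sigma$. Take
a general point $p\in C$ near $0$. Then $dz_1,\dots,dz_k$ are independent on
$T_p\Sigma$. If $C\subset L_k$, this is the transversality of $L_k$. If
$C\not\subset L_k$, then $dz_1,\dots,dz_{k-1}$ are independent on $T_p\Sigma$ and
vanish on $T_pC$, whereas $dz_k$ does not vanish on $T_pC$.

By $(*)$ there are thus vector fields $W_1,\dots,W_k$ near $p$, killing $f$, such
that the matrix $(W_iz_j)_{i,j\le k}$ is invertible. A combination $W$ of them, with
holomorphic coefficients, kills $f,z_1,\dots,z_{k-1}$ and satisfies $Wz_k=1$. By
Oka's coherence theorem, a fixed finite set of generators of $\Theta_{k-1}$ also
generates, at every point near $0$, the vector fields killing
$f,z_1,\dots,z_{k-1}$. So $p$ is not a zero of $I$, a contradiction.

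By (W), $\cO/I$ is finite over $R_{k-1}$. Hence some monic polynomial in $z_k$ over
$R_{k-1}$ has its image in $I$. By the preparation theorem this polynomial is a unit
of $R_k$ times a Weierstrass polynomial $\delta$, whose image is then also in $I$.
\end{proof}

\subsection{Finiteness of $E$.}

Write $\Div(\sum v_i\,\partial/\partial z_i)=\sum\partial v_i/\partial z_i$. We need
the two identities
\begin{equation}\label{div}
\Div(gV)=g\Div V+Vg,\qquad \Div[V,W]=V(\Div W)-W(\Div V).
\end{equation}
By the first, $\Div:\Theta_k\to\cO$ is $R_k$-linear. So
\[
E_k=\cO/\Div\Theta_k
\]
is an $R_k$-module.

\begin{prop}\label{descent}
Assume $(HI)$ and take coordinates as in Lemma~\ref{fields}. Then $E_k$ is finite
over $R_k$ for $0\le k\le n$.
\end{prop}

\begin{proof}
This holds for $k=n$, since $\cO$ is finite over $R_n$. Suppose that it holds for
some $k\ge1$. Take $V$ and $\delta$ from Lemma~\ref{fields}, and put $Dg=\Div(gV)$
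for $g\in\cO$.

Let $W\in\Theta_k$. The bracket $[V,W]$ lies in $\Theta_{k-1}$, and
$[V,W]z_k=-W\big(\delta(f,z_1,\dots,z_k)\big)=0$. So it lies in $\Theta_k$, and
\eqref{div} gives
\[
D(\Div W)=\Div\big([V,W]+(\Div V)\,W\big)\in\Div\Theta_k .
\]
Thus $D$ acts on $E_k$. Since $V$ kills $f,z_1,\dots,z_{k-1}$, we have
\[
D(\varphi g)=\varphi\,Dg+\delta\,\frac{\partial\varphi}{\partial z_k}\,g
\qquad(\varphi\in R_k),
\]
where the derivative is taken in $R_k$, with $a$ fixed. Lemma~\ref{ode}, with
$t=z_k$ and $u=(a,z_1,\dots,z_{k-1})$, shows that $E_k/DE_k$ is finite over
$R_{k-1}$. Both $\Div\Theta_k$ and $D\cO$ lie in $\Div\Theta_{k-1}$, so $E_{k-1}$ is
a quotient of $E_k/DE_k$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{main}]
Put $dz=dz_1\wedge\dots\wedge dz_{n+1}$. Every $n$-form is $\xi=\iota_Vdz$ for a
unique vector field $V$, and then $df\wedge\xi=(Vf)\,dz$ and $d\xi=(\Div V)\,dz$.
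Hence $E\simeq E_0$ as a module over $R_0=\C\{a\}$. It is finite by
Proposition~\ref{descent}, and Propositions~\ref{axioms} and~\ref{regular} apply.
\end{proof}

\noindent{\bf Remark.} The hypothesis $(HI)$ served only to obtain $(*)$. The proof
therefore applies, for $n\ge1$, whenever $Y$ has a finite analytic stratification
whose strata satisfy $(*)$, whatever the dimension of $S$. This is the setting of
[vS.87] and [B.S.07, \S3], which also treat the lower degrees. In particular it
applies to isolated singularities, where it gives an elementary proof that the
Brieskorn lattice is finite over $\C\{f\}$.

\section*{References}

\begin{itemize}
\item{[B.05]} D. Barlet: {\it Sur certaines singularit\'es non isol\'ees
d'hypersurfaces I.} arXiv:math/0505407.
\item{[B.07]} D. Barlet: {\it Sur les fonctions \`a singularit\'e de dimension 1.}
arXiv:0709.0459.
\item{[B.S.07]} D. Barlet and M. Saito: {\it Brieskorn modules and Gauss--Manin
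systems for non-isolated hypersurface singularities.} J. London Math. Soc. 76
(2007), p.~211--224; arXiv:math/0411406.
\item{[Br.70]} E. Brieskorn: {\it Die Monodromie der isolierten Singularit\"aten von
Hyperfl\"achen.} Manuscripta Math. 2 (1970), p.~103--161.
\item{[D.70]} P. Deligne: {\it \'Equations diff\'erentielles \`a points singuliers
r\'eguliers.} Lecture Notes in Math. 163, Springer (1970).
\item{[E.85]} A. van den Essen: {\it The cokernel of the operator
$\partial/\partial x_n$ acting on a $\mathcal D_n$-module, II.} Compositio Math. 56
(1985), p.~259--269. (See also the exposition by N. Switala, arXiv:1505.01788.)
\item{[Ga.06]} M. Garay: {\it Finiteness and constructibility in local analytic
geometry.} arXiv:math/0610409.
\item{[G.R.84]} H. Grauert and R. Remmert: {\it Coherent Analytic Sheaves.}
Grundlehren 265, Springer (1984).
\item{[H.64]} H. Hironaka: {\it Resolution of singularities of an algebraic variety
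over a field of characteristic zero I, II.} Ann. of Math. 79 (1964), p.~109--203
and p.~205--326.
\item{[M.74a]} B. Malgrange: {\it Int\'egrales asymptotiques et monodromie.} Ann.
Sci. \'Ec. Norm. Sup. 7 (1974), p.~405--430.
\item{[M.74b]} B. Malgrange: {\it Sur les points singuliers des \'equations
diff\'erentielles.} Enseign. Math. 20 (1974), p.~147--176.
\item{[Sa.15]} K. Saito: {\it Coherence of direct images of the De Rham complex.}
arXiv:1502.04872.
\item{[St.76]} J. Steenbrink: {\it Limits of Hodge structures.} Invent. Math. 31
(1976), p.~229--257.
\item{[vS.87]} D. van Straten: {\it On the Betti numbers of the Milnor fibre of a
certain class of hypersurface singularities.} Lecture Notes in Math. 1273, Springer
(1987), p.~203--220.
\end{itemize}

\end{document}
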